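\documentclass{amsart}
\usepackage[left=2cm,right=2cm]{geometry}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{setting}[theorem]{Setting}

\newcommand{\para}[1]{\paragraph{\textbf{#1}}}
\newcommand{\demph}[1]{\textbf{\textit{#1}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
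\newcommand{\Q}{\mathcal{Q}}
\newcommand{\AK}{\mathbb{A}_{\K}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\PSh}{\mathbf{PSh}}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}

\title[Universal solutions to Lawvere's first problem]{Universal solutions to Lawvere's first problem:\\ every two-valued topos is a subquotient of one topos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kamio and Hora showed that the topos $\PSh(M_\omega)$ of actions of the free monoid on countably many generators has proper class many quotient topoi. This paper determines what these quotients contain: a Grothendieck topos is a subtopos of a quotient of $\PSh(M_\omega)$, or of $\PSh(M_2)$, if and only if it has at most two subterminal objects. It also gives exact criteria for having proper class many quotients. The topos of sheaves on a CW complex has proper class many if and only if the complex contains a triod. For a manifold, this means dimension at least two. A presheaf topos has a slice with proper class many quotients if and only if it violates the G\"odel--Dummett law.
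\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\para{Lawvere's first problem}
A quotient of a Grothendieck topos $\E$ is a geometric morphism out of $\E$ whose inverse image functor is fully faithful. Lawvere \cite{Law09} asked whether the quotients of $\E$ can fail to form a set. The hyperconnected quotients always form a set \cite{Ros82,Hor24}. So do all the quotients of a Boolean topos \cite{Hor24}, and all those of the topos $\PSh(\N)$ of discrete dynamical systems \cite{HK24}.

\para{The solution of Kamio and Hora}
Let $M_n$ be the free monoid on $n$ generators. Kamio and Hora \cite{KH24} solved the problem by constructing proper class many quotients of $\PSh(M_\omega)$. As categories, their quotients are all the same topos, the classifier $\mathbb{A}^\circ$ of inhabited objects. This leaves two questions. How complicated can the quotients of a fixed topos be? And which topoi have proper class many quotients?

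\para{Contribution}
Call a subtopos of a quotient a \demph{subquotient}, and call $\E$ \demph{universal} if every two-valued Grothendieck topos is a subquotient of $\E$. The two-valued topoi include the action topoi of all monoids and of all topological groups, with no bound on their size. A universal topos has proper class many quotients that are mutually non-equivalent \emph{as categories}, and every small poset embeds into its quotients (Proposition \ref{PropMany}).

The main theorem (Theorem \ref{Main}) states that $\PSh(M_n)$ is universal for $2\le n\le\omega$. This is optimal: its subquotients are exactly the topoi with at most two subterminal objects. The quotients themselves include the classifying topoi of groups and of $R$-modules, for every ring $R$.

For the second question we prove three dichotomies.
\begin{itemize}
\item The topos of sheaves on a CW complex or a manifold is universal if the space contains a triod. Otherwise it has only a set of quotients (Theorem \ref{ThmSpaces}).
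\item If a presheaf topos satisfies $(p\Rightarrow q)\vee(q\Rightarrow p)$, then each of its slices has only a set of quotients. Otherwise some slice is universal (Theorem \ref{ThmSlices}).
\item The topos of representations of a connected quiver with an oriented cycle is universal if some vertex has two outgoing arrows. Otherwise it has only a set of quotients (Theorem \ref{ThmQuivers}).
\end{itemize}
We do not obtain a criterion for an arbitrary topos. The alternative between universality and having a set of quotients fails in general, as a monoid with seven elements shows (Example \ref{ExSeven}).

\para{Overview}
Section \ref{SecSupports} replaces $\mathbb A^\circ$ by a family of topoi $\AK$, into which all two-valued topoi embed. Section \ref{SecRigid} realizes every $\AK$ as a quotient of the topos of diagrams on one countable poset. The main theorem depends only on Sections \ref{SecPrelim}--\ref{SecRigid}. Sections \ref{SecPure} and \ref{SecCircle} prove the smallness results needed for the dichotomies.

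The plan of proving fullness by controlling finite supports comes from the minimal expressions of \cite{KH24}. Instead of their pairing functions and rigid relations, we use a diagonalization at a cardinal with $\kappa^{\aleph_0}=2^\kappa$. This is a technique from the construction of abelian groups with few homomorphisms; compare \cite{She75}. The passage from countably many generators to two is Banach's proof of a theorem of Sierpi\'nski \cite{Ban35}.

\section{Preliminaries on quotients and subquotients}\label{SecPrelim}

Throughout, a topos is a Grothendieck topos, and the axiom of choice is assumed. A topos is \demph{two-valued} if it has exactly two subterminal objects. We identify a quotient with the essential image of its inverse image functor.

\begin{definition}
Following \cite{HK24}, a \demph{prequotient} of $\E$ is a replete full subcategory closed under finite limits and small colimits. We call $\E$ \demph{tame} if it has only a set of prequotients.
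\end{definition}

Every quotient is a prequotient. A prequotient contains the image of any morphism between its objects. Hence it is also closed under unions of subobjects within any of its objects.

\begin{lemma}\label{LemHered}
The subquotient relation is transitive. If $\F$ is a subquotient of $\E$, then the prequotients of $\F$ order-embed into those of $\E$, with quotients sent to quotients. Thus tameness passes from $\E$ to $\F$, and universality passes from $\F$ to $\E$.
\end{lemma}
\begin{proof}
A (pre)quotient of a quotient is a (pre)quotient. For an embedding $i\colon\F\to\E$ and a prequotient $\Q$ of $\F$, put $\widetilde\Q=\{X\mid i^*X\in\Q\}$. This is a prequotient of $\E$. Since $Y\in\Q$ if and only if $i_*Y\in\widetilde\Q$, we obtain an order embedding.

If $\Q$ is a quotient, then $\widetilde\Q$ is the pseudo-pullback of the inverse image functors $\E\to\F\leftarrow\Q$. Such a pseudo-pullback is a topos \cite[\S2]{Moe88}, so $\widetilde\Q$ is a quotient. The adjunction $i^*\dashv i_*$ restricts to an embedding $\Q\to\widetilde\Q$. A quotient of a subtopos is therefore a subtopos of a quotient, which gives transitivity.
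\end{proof}

\begin{proposition}\label{PropMany}
A universal topos has proper class many quotients that are mutually non-equivalent as categories. Every small poset embeds into its quotients, ordered by inclusion.
\end{proposition}
\begin{proof}
For a group $H$, the topos $\PSh(H)$ is two-valued and determines $H$ up to isomorphism. Each topos has only a set of subtopoi, so the first claim follows.

Next take $H=\bigoplus_I\Z/2$. For $J\subset I$, the $H$-sets on which the summands outside $J$ act trivially form a quotient of $\PSh(H)$. This embeds the power set of $I$. Every poset embeds into a power set, so Lemma \ref{LemHered} completes the proof.
\end{proof}

\begin{fact}[See \cite{Joh02,MLM94}]\label{FactStandard}
A subspace of a space $M$ gives a subtopos of $\Sh(M)$. A full subcategory of a small category $\C$ gives a subtopos of $[\C,\Set]$. If $\C\to\D$ is a localization, or is full and bijective on objects, then $[\D,\Set]$ is a quotient of $[\C,\Set]$.
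\end{fact}

\section{Supports and rigidity for the topoi $\AK$}\label{SecSupports}

\subsection{Definition and basic properties}
In this section and the next, $\K$ is a non-empty small category with binary coproducts.

\begin{definition}
Let $\AK\subset[\K,\Set]$ be the full subcategory of those $F$ for which
\begin{equation}\label{EqSheaf}
F(A)\to F(A+B)\rightrightarrows F(A+B+B)
\end{equation}
is an equalizer for all $A,B\in\K$.
\end{definition}

The product projections in $\K^{\mathrm{op}}$ are stable under pullback, and \eqref{EqSheaf} is the sheaf condition for them. So $\AK$ is the topos of sheaves for the topology they generate.

\begin{example}\label{ExAK}
If all hom-sets of $\K$ are non-empty, then $A\to A+B$ always splits, and $\AK=[\K,\Set]$. Non-empty finite sets give $\mathbb A^\circ$. Finitely presented groups and finitely presented $R$-modules give the classifying topoi of groups and of $R$-modules.
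\end{example}

\begin{proposition}\label{PropEmbed}
Every two-valued topos $\F$ is a subtopos of some $\AK$.
\end{proposition}
\begin{proof}
An object $B$ of $\F$ is non-initial exactly when $B\to1$ is epic. So there is a small generating full subcategory $\D$ that consists of non-initial objects and is closed under binary products. By the comparison lemma, $\F$ is the topos of sheaves on $\D$ for the jointly epic families. Each projection $A\times B\to A$ in $\D$ is epic, hence covering. Take $\K=\D^{\mathrm{op}}$.
\end{proof}

\subsection{Rigidity of a diagram}

\begin{notation}
We work in the ind-completion $\Ind(\K)$. It has all non-empty small coproducts, and the inclusion of $\K$ preserves binary ones.
\begin{itemize}
\item Each $F\colon\K\to\Set$ is extended to $\Ind(\K)$ so as to preserve filtered colimits.
\item $U$ is the coproduct of countably infinitely many copies of each object of $\K$.
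\item For a non-empty set $S$, the copower $S\cdot U$ has coprojections $\iota_s\colon U\to S\cdot U$.
\item A \demph{finite part} of $S\cdot U$ is the coproduct of a finite non-empty family of its summands from $\K$, together with its coprojection.
\item A \demph{diagram} on a small category $\C$ is a functor $X\colon\C\to\Ind(\K)$ whose values are non-empty copowers of $U$.
\end{itemize}
\end{notation}

\begin{lemma}\label{LemInj}
If $F\in\AK$ and $j\colon A\to S\cdot U$ is a finite part, then $F(j)$ is injective.
\end{lemma}
\begin{proof}
The set $F(S\cdot U)$ is the directed colimit of the values of $F$ on finite parts. The transition maps are injective by \eqref{EqSheaf}.
\end{proof}

\begin{definition}
A diagram $X$ on $\C$ is \demph{rigid} if, for all $F\in\AK$ and $A\in\K$, every natural transformation
\[
\varphi_c\colon\Hom(A,Xc)\to F(Xc)\qquad(c\in\C)
\]
has the form $\varphi_c(a)=F(a)\tau$ for some $\tau\in F(A)$.
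\end{definition}

For non-empty finite sets, this is the inhabited-topos-rigidity of \cite{KH24}.

\begin{proposition}\label{PropRigidQuot}
If there is a rigid diagram on $\C$, then $\AK$ is a quotient of $[\C,\Set]$.
\end{proposition}
\begin{proof}
The functor $f^*F=F\circ X$ on $[\K,\Set]$ is pointwise a filtered colimit of evaluations, so it is left exact. Its right adjoint is given by $(f_*Y)(A)=\mathrm{Nat}(\Hom(A,X),Y)$.

Every $\Hom(B,Xc)$ is non-empty. Hence $\Hom(A+B,X)\to\Hom(A,X)$ is epic, and is the coequalizer of its kernel pair $\Hom(A+B+B,X)$. It follows that $f_*$ takes values in $\AK$, so we have a geometric morphism $[\C,\Set]\to\AK$.

The unit at $F\in\AK$ sends $\tau\in F(A)$ to the transformation $a\mapsto F(a)\tau$. It is injective by Lemma \ref{LemInj} and surjective by rigidity. Thus $f^*$ is fully faithful on $\AK$.
\end{proof}

\subsection{Supports}
Fix $F\in\AK$. An injection between non-empty sets splits. So for $\emptyset\ne T\subset S$ we may regard $F(T\cdot U)$ as a subset of $F(S\cdot U)$. The next proof uses Trnkov\'a's observation \cite{Trn69} that set functors preserve non-empty finite intersections.

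\begin{lemma}\label{LemSupp}
For $x\in F(S\cdot U)$ and $s\in S$, there is a least set $T\subset S$ with $s\in T$ and $x\in F(T\cdot U)$. This set, denoted by $\supp_s x$, is finite. For an injection $h\colon S\to S'$,
\[
\supp_{h(s)}F(h\cdot U)x=h(\supp_s x).
\]
\end{lemma}
\begin{proof}
A finite such $T$ exists, because $F$ preserves filtered colimits. Given two such sets $T$ and $T'$, let $r\colon S\to S$ fix $T$ and send everything else to $s$. Then $x=F(r\cdot U)x$ and $r(T')\subset T\cap T'$. Hence $x\in F((T\cap T')\cdot U)$, and a least set exists.

In the displayed formula, the left side is contained in $h(S)$. Since $F(h\cdot U)$ is injective, the two sides are equal.
\end{proof}

\section{Construction of rigid diagrams}\label{SecRigid}

\subsection{A chain with one extra element}

\begin{definition}
Let $\TT$ be the poset generated by the chain
\[
\cdots\to v_2\to v_1\to v_0\to\cdots\to t_2\to t_1\to t_0
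\]
and one further arrow $v_0\to w$. Here $v_0$ has an arrow to every $t_n$.
\end{definition}

\begin{setting}\label{SetThreads}
We fix the following data.
\begin{itemize}
\item An infinite cardinal $\kappa\ge\#\mathrm{mor}(\K)$ with $\kappa^{\aleph_0}=2^\kappa$. Any large enough strong limit cardinal of cofinality $\omega$ will do. Put $W=\kappa\cdot U$.
\item A set $\Lambda\subset\Hom(U,W)$ of size at most $\kappa$, containing $\iota_0$, such that every morphism from a finite part of $U$ to $W$ extends to a member of $\Lambda$. There are at most $\kappa$ such morphisms, and each extends by $\iota_0$ on the remaining summands, so $\Lambda$ exists.
\item A function $\delta\colon\kappa\to\kappa\sqcup\Lambda$ whose fibers all have size $\kappa$.
\end{itemize}
For $k\in\N$ and $e\in\Lambda$, a \demph{thread} of type $(k,e)$ is a sequence $y=(y_n)_{n>k}$ in $\kappa$ with $\delta(y_{k+1})=e$ and $\delta(y_{n+1})=y_n$ for $n>k$. Let $Y$ be the set of all threads.
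\end{setting}

There are $\kappa^{\aleph_0}=2^\kappa$ threads of each type. The index $n$ and the term $y_n$ determine the type and all earlier terms of $y$. Consequently, on any finite set of threads, the map $z\mapsto z_n$ is injective for all large $n$.

\begin{lemma}[Diagonalization]\label{LemDiag}
There are an unbounded function $\mu\colon Y\to\N$ and a function $\ell\colon Y\to\Lambda$ with the following property. Let $S=(S_n(\alpha))_{n\in\N,\alpha\in\kappa}$ be a family of finite subsets of $\kappa$, let $k\in\N$, and let $e,e'\in\Lambda$. Then there is a thread $y$ of type $(k,e)$, with $\ell(y)=e'$, such that every finite set $T\subset\{z\mid\mu(z)\ge\mu(y)\}$ satisfying
\begin{equation}\label{EqTrace}
S_n(y_n)=\{z_n\mid z\in T\}\quad\text{for all large }n
\end{equation}
is contained in $\{y\}$.
\end{lemma}
\begin{proof}
List all quintuples $(S,k,e,e',m)$, where $m$ is a positive integer, in order type $2^\kappa$. At each stage we define $\mu$ and $\ell$ on at most two threads. Thus at the stage $(S,k,e,e',m)$ we can choose a thread $y$ of type $(k,e)$ on which they are still undefined. Put $\ell(y)=e'$.

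At most one finite set $T\subset Y$ satisfies \eqref{EqTrace}, since $z\mapsto z_n$ is eventually injective on the union of two such sets. Suppose that $T$ exists and contains a thread $z\neq y$, and fix one such $z$. If $z$ has not been treated, put $\mu(z)=0$ and $\ell(z)=\iota_0$. Then put $\mu(y)=\mu(z)+m$, so that $\mu(z)<\mu(y)$. In all other cases put $\mu(y)=m$.

After all the stages, extend $\mu$ and $\ell$ arbitrarily.
\end{proof}

\begin{proposition}\label{PropT}
There is a rigid diagram on $\TT$.
\end{proposition}
\begin{proof}
Define $d\colon W\to W$ by $d\iota_\alpha=\iota_{\delta(\alpha)}$ if $\delta(\alpha)\in\kappa$, and $d\iota_\alpha=\delta(\alpha)$ if $\delta(\alpha)\in\Lambda$. Define $p_n,q\colon Y\cdot U\to W$ on a thread $y$ of type $(k,e)$ by
\[
p_n\iota_y=\begin{cases}\iota_{y_n}&(n>k)\\ d^{k-n}e&(n\le k),\end{cases}
\qquad q\iota_y=\ell(y).
\]
Then $dp_{n+1}=p_n$. The sets $Y_m=\{y\mid\mu(y)\ge m\}$ are non-empty. We obtain a diagram with
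\[
X(v_m)=Y_m\cdot U,\qquad X(t_n)=X(w)=W,
\]
whose arrows are given by the inclusions $Y_{m+1}\subset Y_m$ and by $d$, $p_n$ and $q$.

Let $F\in\AK$, let $A\in\K$, and let $\varphi\colon\Hom(A,X)\to F\circ X$ be natural. Fix a summand $j\colon A\to U$.

\emph{Step 1: supports.} Put
\[
S_n(\alpha)=\supp_\alpha\varphi_{t_n}(\iota_\alpha j),\qquad T(y)=\supp_y\varphi_{v_0}(\iota_yj).
\]
Naturality at $v_{\mu(y)}\to v_0$ gives $T(y)\subset Y_{\mu(y)}$. For large $n$, the restriction of $p_n$ to $T(y)\cdot U$ is induced by the injection $z\mapsto z_n$. By naturality at $v_0\to t_n$ and Lemma \ref{LemSupp}, the set $T(y)$ satisfies \eqref{EqTrace}.

Given $k,e,e'$, the thread $y$ provided by Lemma \ref{LemDiag} therefore has $T(y)=\{y\}$. That is, $\varphi_{v_0}(\iota_yj)=F(\iota_y)\sigma_{k,e,e'}$ for some $\sigma_{k,e,e'}\in F(U)$. Applying $p_k$ and $q$ gives
\begin{equation}\label{EqTwo}
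\varphi_{t_k}(ej)=F(e)\sigma_{k,e,e'},\qquad\varphi_w(e'j)=F(e')\sigma_{k,e,e'}.
\end{equation}

\emph{Step 2: a single element of $F(U)$.} The map $F(\iota_0)$ is injective. By the second equation of \eqref{EqTwo}, the element $\sigma=\sigma_{k,e,\iota_0}$ does not depend on $k$ or $e$. By the first equation, $\sigma_{0,\iota_0,e'}=\sigma$ for every $e'$. Hence
\begin{equation}\label{EqOne}
\varphi_c(ej)=F(e)\sigma\qquad\text{for all }e\in\Lambda\text{ and }c\in\{w,t_0,t_1,\dots\}.
\end{equation}

\emph{Step 3: descent to $F(A)$.} The element $\sigma$ comes from some $\sigma'\in F(A+B)$, where $A+B\to U$ is a finite part extending $j$. By \eqref{EqOne} and the choice of $\Lambda$, for these vertices $c$ we have
\[
\varphi_c(a)=F([a,b])\sigma'\qquad\text{for all }a\colon A\to W,\ b\colon B\to W.
\]
Choose a finite part $[a,b,b']\colon A+B+B\to W$. The left side above does not depend on $b$. So Lemma \ref{LemInj} shows that the two images of $\sigma'$ in $F(A+B+B)$ agree. By \eqref{EqSheaf}, $\sigma'$ comes from some $\tau\in F(A)$. Thus $\varphi_c(a)=F(a)\tau$ at $w$ and at every $t_n$.

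\emph{Step 4: the remaining vertices.} Let $a\colon A\to X(v_0)$. The elements $\varphi_{v_0}(a)$ and $F(a)\tau$ lie in $F(T\cdot U)$ for some finite $T\subset Y$, and they have the same image under every $F(p_n)$. For large $n$, this map is injective on $F(T\cdot U)$, so the two elements are equal. The equality at $v_m$ follows because $F(Y_m\cdot U)\to F(Y\cdot U)$ is injective.
\end{proof}

\subsection{Two further shapes}
Let $\LL$ be the category with two objects $0,1$ that is freely generated by an automorphism $s$ of $0$ and an arrow $p\colon0\to1$.

\begin{proposition}\label{PropML}
There are rigid diagrams on $M_2$ and on $\LL$.
\end{proposition}
\begin{proof}
Let $X$ be the diagram above, and put $V=X(v_0)$. Each $X(c)$ is a retract of $V$. Choose sections $i_c$ and retractions $r_c$, with $i_{v_0}=r_{v_0}=\id$. Since $Y$ is infinite, there are also morphisms $u_n\colon V\to V$ $(n\in\N)$ that exhibit $V$ as $\N\cdot V$.

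Let $P$ be the countable monoid of endomorphisms of $V$ generated by the $u_n$ and by the $i_{c'}X(g)r_c$, for $g\colon c\to c'$ in $\TT$. If $\varphi\colon\Hom(A,V)\to F(V)$ commutes with $P$, then the maps $\varphi_c(a)=F(r_c)\varphi(i_ca)$ are natural on $\TT$. Since $\varphi_{v_0}=\varphi$, the action of $P$ on $V$ is rigid.

We now follow \cite{Ban35}. Write $P=\{g_1,g_2,\dots\}$, and define endomorphisms $\gamma,\beta$ of $V$ by
\[
\gamma u_0=u_1,\quad\gamma u_n=g_n,\qquad\beta u_0=\gamma,\quad\beta u_n=u_{n+1}\qquad(n\ge1).
\]
Then $u_n=\beta^nu_0^2$ and $g_n=\beta u_0\beta^nu_0^2$ for $n\ge1$. So a map commuting with $u_0$ and $\beta$ commutes with $P$. These two endomorphisms therefore give a rigid diagram on $M_2$.

For $\LL$, choose a sequence $(h_n)_{n\in\Z}$ in $P$ in which every finite word occurs as a consecutive block. Send $0$ to $\Z\cdot V$, with coprojections $\epsilon_n$, and send $1$ to $V$. Put $s\epsilon_n=\epsilon_{n+1}$ and $p\epsilon_n=h_n$. For a finite interval $I\subset\Z$, every morphism $I\cdot V\to V$ with components in $P$ is then the restriction of some $ps^n$.

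Let $(\varphi_0,\varphi_1)$ be natural, and let $a\colon A\to V$. The element $\varphi_0(\epsilon_0a)$ comes from some $\xi\in F(I\cdot V)$, where $I$ is a finite interval containing $0$. Using the word with constant value $g\in P$, we get
\[
\varphi_1(ga)=F(g)F(\nabla)\xi,
\]
where $\nabla\colon I\cdot V\to V$ is the codiagonal. Comparison with $g=\id$ shows that $\varphi_1$ commutes with $P$. So $\varphi_1$ is given by some $\tau\in F(A)$.

Finally, let $a\colon A\to\Z\cdot V$. Both $\varphi_0(a)$ and $F(a)\tau$ come from some $F(I\cdot V)$, and they have the same image under every $F(ps^n)$. The word $(u_0,\dots,u_{\#I-1})$ gives a split monomorphism $I\cdot V\to V$. Hence the two elements are equal.
\end{proof}

\section{Pure subobjects and the G\"odel--Dummett law}\label{SecPure}

To prove tameness we use a form of the pure subobjects of \cite[\S2.D]{AR94}.

\begin{definition}
Let $\G$ be a set of objects of a topos. A subobject $A\subset X$ is \demph{$\G$-pure} if, for every $g\colon G\to X$ with $G\in\G$, some $g'\colon G\to A$ agrees with $g$ on $g^{-1}(A)$.
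\end{definition}

Notice that $g^{-1}(A)$ is then exactly the equalizer of $g$ and $g'$.

\begin{lemma}\label{LemPure}
If, for some set $\G$, every prequotient of $\E$ is closed under $\G$-pure subobjects, then $\E$ is tame.
\end{lemma}
\begin{proof}
Enlarge $\G$ so that it generates $\E$ and is closed under subobjects. Choose a regular cardinal $\lambda$ such that all members of $\G$ are $\lambda$-presentable.

Start with the image $A_0\subset X$ of a morphism from a member of $\G$. Given $A_\xi$, consider all $H\subset G\in\G$ and all morphisms $H\to A_\xi$ that extend to $G\to X$. For each, adjoin the image of one extension, and call the result $A_{\xi+1}$. Take unions at limit stages. Every $H\to A_\lambda$ factors through an earlier stage, so $A_\lambda$ is $\G$-pure.

Each stage is an epimorphic image of a coproduct of earlier stages and members of $\G$. The size of this coproduct is bounded in terms of the earlier stages. By induction, the isomorphism class of $A_\xi$ lies in a set that does not depend on $X$.

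So there is a set $\mathcal S$ of isomorphism classes, closed under subobjects, such that every $X$ is a union of $\G$-pure subobjects $B_i\in\mathcal S$. If $X$ lies in a prequotient $\Q$, then so do the $B_i$ and the $B_i\cap B_j$, and $X$ is their colimit. Hence $\Q$ is determined by $\Q\cap\mathcal S$.
\end{proof}

A topos satisfies the \demph{G\"odel--Dummett law} if $(p\Rightarrow q)\vee(q\Rightarrow p)=\top$ in each of its subobject lattices. This property passes to slices.

\begin{fact}[{See \cite[Proposition 2.5]{Car12}}]\label{FactGD}
The topos $\PSh(\C)$ satisfies this law if and only if, of any two arrows of $\C$ with the same codomain, one factors through the other.
\end{fact}

The next proposition contains the smallness results for Boolean topoi \cite{Hor24} and for $\PSh(\N)$ \cite{HK24}.

\begin{proposition}\label{PropGD}
A topos satisfying the G\"odel--Dummett law is tame.
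\end{proposition}
\begin{proof}
Let $\G$ be a generating set, $\Q$ a prequotient, and $A$ a $\G$-pure subobject of $X\in\Q$. Let $Z\in\Q$ be the pushout of the diagonal $X\to X^2$ along $X\to1$. Its base point $1\to Z$ pulls back to the diagonal of $X^2$. Let $\chi\colon Z\to\Omega$ classify this base point.

In $Z^2$, put $p=1\times Z$ and $q=Z\times1$. The kernel pair of $\chi$ is $R=(p\Leftrightarrow q)$. Put $R'=(R\Rightarrow p\wedge q)$. Then $R\wedge R'=p\wedge q$ and $(R\Rightarrow R')=R'$. Since $p\le R'$, we also have
\[
(R'\Rightarrow R)\wedge p\le R\wedge p\le q.
\]
By symmetry, $(R'\Rightarrow R)\le R$. The G\"odel--Dummett law for $R$ and $R'$ now gives $R\vee R'=Z^2$.

So there is an endomorphism of $Z^2$ that is the identity on $R$ and is constant at the base point on $R'$. Its image $R$ belongs to $\Q$. Hence so does $D=Z/R$, which is the image of $\chi$.

Let $\chi_A\colon X\to\Omega$ classify $A$. For $g\colon G\to X$ with $G\in\G$, take $g'$ as in the definition of purity. Then $\chi_Ag$ is the composite of $(g,g')$ with $X^2\to Z\to\Omega$. Since $\G$ generates, $\chi_A$ factors through $D$. Thus $A$ is a pullback of $1\to D$ along $X\to D$, and lies in $\Q$. Lemma \ref{LemPure} applies.
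\end{proof}

\section{Prequotients of the topos of sheaves on the circle}\label{SecCircle}

We now prove that $\Sh(S^1)$ is tame, where $S^1=\R/\Z$.

\subsection{The topology defined by a prequotient}

\begin{notation}
Let $\Q$ be a prequotient of $\Sh(M)$ for a space $M$. We view sheaves as \'etale spaces, so $M$ is the terminal object and products are taken over $M$. Let $X\in\Q$.
\begin{itemize}
\item An open set $O\subset X$ is \demph{$\Q$-open} if $O\in\Q$. These sets form a topology on $X$, for which all morphisms of $\Q$ are continuous. The diagonal $\Delta\subset X^2$ is $\Q$-open. Topological terms without the prefix $\Q$ refer to the usual topology.
\item For a $\Q$-open set $O$, let $X/O\in\Q$ be the pushout of $X\leftarrow O\to M$. It consists of the \demph{base section} $M$ and the closed set $X\setminus O$.
\item An open set $A\subset X$ is \demph{pure} if every $\sigma$-compact subset of $X$ has an open neighborhood $X'$ with a morphism $\rho\colon X'\to A$ that is the identity on $A\cap X'$.
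\end{itemize}
\end{notation}

Up to isomorphism, the sheaves covered by countably many local sections form a set $\G$. Every $\G$-pure subsheaf is pure. So for tameness it suffices to prove that pure subsets are $\Q$-open.

\begin{lemma}\label{LemSplit}
A relatively open and closed subset of a $\Q$-closed set is $\Q$-closed. A relatively open and closed subset of a $\Q$-open set is $\Q$-open.
\end{lemma}
\begin{proof}
Let $O\subset X$ be $\Q$-open, and let $X\setminus O=B_1\sqcup B_2$ with $B_1,B_2$ closed. Map $X$ to $X\sqcup_OX$ by the first coprojection on $X\setminus B_1$ and by the second on $X\setminus B_2$. The equalizer of this map and the first coprojection is $X\setminus B_1$, which is therefore $\Q$-open. For the second claim, let $X$ be the given $\Q$-open set and take $O=\emptyset$.
\end{proof}

\subsection{The convex case}

\begin{setting}
In this subsection, $M$ is the circle or a real interval, possibly a point. Its universal cover is $\widetilde M\subset\R$.
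\begin{itemize}
\item A \demph{section} of $X$ over an interval $I\subset\widetilde M$ is a continuous map $I\to X$ lifting $I\to M$. A \demph{chart} is a section over a short relatively open interval. Charts extend any section over a compact interval to a neighborhood in $\widetilde M$.
\item A subset of $I$ is \demph{definable} if it is $s^{-1}(O)$, for a section $s$ of an object of $\Q$ and a $\Q$-open set $O$.
\item We call $\Q$ \demph{convex} if every definable subset of every interval is convex. In this subsection $\Q$ is assumed to be convex.
\end{itemize}
\end{setting}

The set $\{s=s'\}$ on which two sections agree is definable. If $A$ is pure, then $s^{-1}(A)=\{s=\rho s\}$ is definable as well. The union of two definable subsets of $I$ is definable, as one sees in a product. By convexity, \emph{any two non-empty definable subsets of $I$ meet}.

\begin{lemma}\label{LemHeight}
Let $X\in\Q$, and let $O\subset X$ be $\Q$-open or pure. Then $B=X\setminus O$ is locally path-connected. Suppose that a component $C$ of $B$ contains a point $y\in\overline O$. Then:
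\begin{enumerate}
\item $C\cap\overline O=\{y\}$, and in a chart through $y$ the set $O$ approaches $y$ from exactly one side.
\item There is a continuous \demph{height} $h\colon C\to[0,\infty)$, vanishing only at $y$, with the following property. The projection of any path in $C$ from $y$ to $c$ lifts to a path in $\widetilde M$ with displacement $h(c)$, measured away from that side.
\end{enumerate}
\end{lemma}
\begin{proof}
In every chart, $O$ is a relatively open interval or is empty. This proves local path-connectedness and the claim about sides. By symmetry, assume that $O$ approaches $y$ from the left.

Take a path in $B$ from $y$ to $c$, whose lift runs from $a$ to $b$. By subdividing it into charts, we can replace it by a zigzag of sections $s_1,\dots,s_n$ with values in $B$, again running from $y$ to $c$. Here $s_i$ runs from $t_{i-1}$ to $t_i$ over a non-degenerate compact interval $I_i$, with $t_0=a$ and $t_n=b$. The case $n=0$ means that $c=y$ and $b=a$. Choose $n$ minimal. Then the directions alternate, and the first section runs to the right. We exclude two configurations.

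Suppose that $I_i\subset I_{i-1}\cap I_{i+1}$ for some $1<i<n$. On $I_i$, the sets $\{s_{i-1}=s_i\}$ and $\{s_i=s_{i+1}\}$ are non-empty, so they meet. At a common point we can pass directly from $s_{i-1}$ to $s_{i+1}$. This contradicts minimality.

Suppose that $n\ge2$ and $I_1\subset I_2$. Extend or restrict $s_1$ and $s_2$ to $[a-\varepsilon,t_1]$. The set $s_1^{-1}(O)$ is non-empty and lies to the left of $a$. The convex set $\{s_1=s_2\}$ contains $t_1$ and meets it, so it contains $a$. Thus $s_2$ passes through $y$, and $s_1$ can be omitted. This again contradicts minimality.

Of two consecutive intervals, one contains the other. It follows that $I_1\supsetneq I_2\supsetneq\cdots\supsetneq I_n$. In particular, $b>a$ whenever $n\ge1$.

Now suppose that $c\in\overline O$. The reversed zigzag is also minimal, so its intervals strictly decrease too. Hence $n\le1$. If $n=1$, an extension of $s_1$ meets $O$ on both sides of $I_1$, contrary to convexity. So $n=0$.

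This proves (1), and shows that loops at $y$ have displacement zero. Therefore $h(c)=b-a$ is well defined, and it is positive for $c\ne y$. Locally it differs from the coordinate by a constant, so it is continuous.
\end{proof}

\begin{proposition}\label{PropConvex}
If $\Q$ is convex, then every pure subset $A$ of an object $X\in\Q$ is $\Q$-open.
\end{proposition}
\begin{proof}
First let $C'$ be a component of $X^2\setminus\Delta$ that contains a point $y'\in\overline\Delta$. Let $h'$ be its height. By Lemma \ref{LemSplit}, $C'$ is $\Q$-closed, so $Z=X^2/(X^2\setminus C')$ belongs to $\Q$. The set
\[
R_0=\{(c_1,c_2)\in Z^2\mid c_1,c_2\in C',\ h'(c_1)=h'(c_2)\}
\]
is closed in $Z^2$. Its union $R$ with the base section is open. Indeed, the diagonal is a neighborhood of $(y',y')$ inside $R$. At any other point $(c_1,c_2)\in R_0$, small charts through $c_1$ and $c_2$ stay in $C'$ and have equal heights.

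So there is an endomorphism of $Z^2$ that is the identity on $R$ and maps $Z^2\setminus R_0$ to the base section. Its image $R$ lies in $\Q$, and is an equivalence relation on $Z$. Hence $Z/R\in\Q$. This sheaf consists of the base section and one further point for each number in $h'(C')$.

For each component $C$ of $X\setminus A$, we now construct a pointed object $P_C\in\Q$ and a morphism $f_C\colon X\to P_C$ that pulls the base section back to $X\setminus C$. If $C\cap\overline A=\emptyset$, then $C$ is open and closed in $X$, and we take $P_C=M\sqcup M$.

Otherwise, let $y$ and $h$ be as in Lemma \ref{LemHeight}. Since $h(C)$ is an interval, there is a union $N\subset C$ of countably many paths from $y$ with $h(N)=h(C)$. Purity gives $r=(\id,\rho)\colon X'\to X^2$ on a neighborhood of $N$, with $r^{-1}(\Delta)=A\cap X'$. Let $C'$ be the component of $X^2\setminus\Delta$ containing $r(y)$. The diagonal approaches $r(y)$ from the same side as $A$ approaches $y$. So $r$ maps $N$ into $C'$ and preserves heights, and thus $h(C)\subset h'(C')$.

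Let $P_C$ be the sheaf $Z/R$ associated with $C'$. Let $f_C$ send $c\in C$ to the point of height $h(c)$, and send $X\setminus C$ to the base section. It is continuous off the closed set $C$. For $c\in C$, choose $c_0\in N$ of the same height. On small charts $s$ through $c$ and $s_0$ through $c_0$, the map $f_Cs$ is the composite of $rs_0$ with $X^2\to P_C$. So $f_C$ is continuous at $c$ too.

Finally, glue all the $P_C$ along their base sections to obtain $P\in\Q$. The maps $f_C$ on the open sets $A\cup C$, together with the base section on $A$, define a morphism $X\to P$. It pulls the base section back to $A$.
\end{proof}

\subsection{The general case}

\begin{setting}
Let $\Q$ be any prequotient of $\Sh(S^1)$, let $X\in\Q$, and let $A\subset X$ be pure. Write $A^\circ$ for the largest $\Q$-open subset of $A$.
\begin{itemize}
\item An \demph{arc} is a non-empty proper connected subset of $S^1$. It is \demph{admissible} if it is $U\setminus U'$ for $\Q$-open sets $U'\subset U\subset S^1$.
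\item A \demph{cut} is a non-empty proper $\Q$-closed subset of $S^1$.
\item An arc $J$ is \demph{good} if $A|_J\subset A^\circ$.
\item A point $e$ is \demph{good from the right} if every section of $A$ over an arc $(e,e+\delta)$ takes values in $A^\circ$ on some smaller arc $(e,e+\delta')$. Being good from the left is defined symmetrically.
\end{itemize}
\end{setting}

\begin{lemma}\label{LemCut}
If there is no cut, then $\Q$ is convex.
\end{lemma}
\begin{proof}
Suppose that a section of some $Y\in\Q$ over a compact interval starts and ends in a $\Q$-open set $O$, but does not stay in $O$. Map it to $Z=Y/O$ and extend by the base section. This gives a section $z$ over $\R$ that differs from the base section on a non-empty compact set $N$.

Let $k$ be the largest integer for which $N'=N\cap(N+k)$ is non-empty. If $t,t+m\in N'$ for an integer $m>0$, then $t+m\in N\cap(N+k+m)$, which is impossible. So $N'$ maps injectively to $S^1$. By compactness, so does a neighborhood of $N'$.

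Let $Z'\in\Q$ be obtained from $Z^2$ by collapsing the pairs that have a coordinate in the base section. The section $t\mapsto(z(t),z(t-k))$ of $Z'$ differs from the base section exactly on $N'$. It therefore induces a global section on $S^1$ that differs from the base section exactly on the image of $N'$. This image is $\Q$-closed. It is homeomorphic to $N'\subset\R$, so it is a cut.
\end{proof}

\begin{lemma}[Gluing]\label{LemGlue}
Let $J$ be an admissible arc whose interior contains no cut. Suppose that each endpoint belonging to $J$ is good from the side, or sides, outside $J$. Then $J$ is good.
\end{lemma}
\begin{proof}
Write $J=U\setminus U'$. Let $\Q_J$ consist of the sheaves on $J$ isomorphic to restrictions of objects of $\Q$. For a sheaf $Y$ on $J$, let $Y^+$ be its direct image on $U$, extended by the empty set outside $U$. For $Z\in\Q$, the sheaf $(Z|_J)^+$ is the pushout of $Z|_U\leftarrow Z|_{U'}\to U'$, so it lies in $\Q$.

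Thus $(-)^+$ lifts diagrams from $\Q_J$ to $\Q$, and $\Q_J$ is a prequotient. Moreover, if $O\subset Z|_J$ is $\Q_J$-open, then $O\cup Z|_{U'}$ is $\Q$-open. Indeed, it is the inverse image of $O^+$ under $Z|_U\to(Z|_J)^+$.

The prequotient $\Q_J$ is convex. Otherwise some section over a compact interval in $J$ starts and ends in such a set $O$, without staying in it. Map this section to $Z/(O\cup Z|_{U'})$, and extend it to $S^1$ by the base section. The set where it differs from the base section is a cut in the interior of $J$, contrary to assumption.

The subset $A|_J\subset X|_J$ is pure. By Proposition \ref{PropConvex}, the set $X_1=A|_J\cup X|_{U'}$ is $\Q$-open. The assumption on endpoints shows that $A_1=A|_J\cup A^\circ|_{U'}$ is open. So the $\Q$-closed subset $X_1\setminus A^\circ|_{U'}$ of $X_1$ is the disjoint union of the closed subsets $A|_J$ and $X_1\setminus A_1$. By Lemma \ref{LemSplit}, $A_1$ is $\Q$-open. Hence $A|_J\subset A^\circ$.
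\end{proof}

\begin{lemma}\label{LemEnds}
If the arc $(e,e')$ is $\Q$-open, then $e$ is good from the right and $e'$ is good from the left.
\end{lemma}
\begin{proof}
By symmetry it suffices to treat $e$, and we may take $e=0$. Let $D$ be the set of $\delta\in(0,e']$ for which $(0,\delta)$ is $\Q$-open, and put $\varepsilon=\inf D$.

A section of $A$ over a $\Q$-open arc has $\Q$-open image. This settles the case $\varepsilon=0$. If $(0,\delta)$ contains no cut for some $\delta\in D$, then it is good by Lemma \ref{LemGlue}, and we are done again.

In the remaining case, $\varepsilon>0$ and $(0,\delta)$ contains a cut for every $\delta\in D$. For any cut $N\subset(0,e')$, the arcs $(0,\min N)$ and $(\max N,e')$ are $\Q$-open by Lemma \ref{LemSplit}. In particular $\min N\ge\varepsilon$. So $(0,\varepsilon)$ contains no cut, $\varepsilon\notin D$, and the numbers $\max N$ have infimum $\varepsilon$.

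It follows that $(\varepsilon,e')$ is $\Q$-open, and hence that $(0,\varepsilon]$ is admissible. The arcs $(\varepsilon,\delta)$ with $\delta\in D$ are $\Q$-open and arbitrarily short, so $\varepsilon$ is good from the right. By Lemma \ref{LemGlue}, the arc $(0,\varepsilon]$ is good.
\end{proof}

\begin{proposition}\label{PropCircle}
The topos $\Sh(S^1)$ is tame.
\end{proposition}
\begin{proof}
By Lemma \ref{LemPure}, it suffices to show that $A=A^\circ$. If there is no cut, this follows from Lemma \ref{LemCut} and Proposition \ref{PropConvex}.

Assume that a cut exists, and let $t\in S^1$. If the $\Q$-closure of $t$ is not the whole circle, let $J$ be this closure. Otherwise let $J$ be the complement of a cut. In both cases $t\in J$, and every non-empty relatively $\Q$-open subset of $J$ contains $t$. By Lemma \ref{LemSplit}, $J$ is connected, so it is an admissible arc.

Suppose that a cut $N$ lies in the interior of $J$. Any point of $N$ divides $J\setminus N$ into two non-empty relatively open and closed parts. By Lemma \ref{LemSplit}, applied in the object $S^1\setminus N$, both parts are relatively $\Q$-open in $J$. They cannot both contain $t$. So there is no such cut.

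Either $J$ is open, or its complement is a $\Q$-open arc. By Lemmas \ref{LemEnds} and \ref{LemGlue}, $J$ is good. Since $t$ was arbitrary, $A=A^\circ$.
\end{proof}

\section{The main theorem and the dichotomies}

\begin{theorem}\label{Main}
Let $2\le n\le\omega$, and let $\E$ be $[\TT,\Set]$, $[\LL,\Set]$ or $\PSh(M_n)$.
\begin{enumerate}
\item For every non-empty small category $\K$ with binary coproducts, $\AK$ is a quotient of $\E$.
\item The topos $\E$ is universal. In particular, it has proper class many quotients that are mutually non-equivalent as categories.
\item A topos is a subquotient of $\PSh(M_n)$ if and only if it has at most two subterminal objects.
\end{enumerate}
\end{theorem}
\begin{proof}
The monoid $M_n$ is isomorphic to its opposite and surjects onto $M_2$. So (1) follows from Propositions \ref{PropRigidQuot}, \ref{PropT} and \ref{PropML}. Propositions \ref{PropEmbed} and \ref{PropMany} then give (2).

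The degenerate topos is a subtopos of every topos, so (2) gives one direction of (3). Conversely, a subquotient is a full subcategory closed under finite limits. Its subterminal objects are therefore subterminal in $\PSh(M_n)$, which has only two.
\end{proof}

\begin{remark}
Let $\K$ be the category of non-empty finite sets. The $M_2$-set $V$ of Proposition \ref{PropML} is then inhabited-topos-rigid, and its cardinality $2^\kappa$ can be arbitrarily large. This special case recovers the theorem of \cite{KH24}.
\end{remark}

A \demph{triod} is the space obtained by joining three closed intervals at a common endpoint. Manifolds are Hausdorff and second countable, and may have boundary.

\begin{theorem}\label{ThmSpaces}
If a topological space $M$ contains a triod, then $\Sh(M)$ is universal. If $M$ is a CW complex or a manifold containing no triod, then $\Sh(M)$ is tame. In particular, the topos of sheaves on a non-empty manifold has proper class many quotients if and only if the dimension is at least two.
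\end{theorem}
\begin{proof}
A triod contains a copy of the space $Y$ made of three rays $[0,\infty)$ joined at $0$. Give $\TT$ the topology whose open sets are those closed under outgoing arrows, so that $\Sh(\TT)\simeq[\TT,\Set]$. Define $g\colon Y\to\TT$ by $g(0)=v_0$ and, for $x>0$ on the three rays respectively, by
\[
g(x)=v_{\lfloor x\rfloor},\qquad g(x)=t_{\lfloor1/x\rfloor},\qquad g(x)=w.
\]
This is a continuous surjection, so $g^*$ is faithful.

The fibers of $g$ are intervals, on which pulled-back sheaves are constant. So a morphism $g^*F\to g^*F'$ is given on stalks by maps $F(c)\to F'(c)$. Each element of $F(g(x))$ defines a section near $x$. On that element, the maps therefore commute with $g(x)\to g(x')$ for all $x'$ near $x$. This gives naturality at $v_{m+1}\to v_m$, at $t_{k+1}\to t_k$, and at $v_0\to w$. On each element it also gives naturality at $v_0\to t_k$ for large $k$, and hence for all $k$. Thus $g^*$ is full. The first claim follows from Theorem \ref{Main} and Lemma \ref{LemHered}.

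A CW complex without a triod is a graph whose vertices have degree at most two. A manifold without a triod has dimension at most one. In both cases the components are open and embed in the circle. Their sheaf topoi are tame by Proposition \ref{PropCircle} and Lemma \ref{LemHered}. By Lemma \ref{LemSplit}, a prequotient of $\Sh(M)$ contains every component. It is therefore determined by the prequotients it induces on the components.
\end{proof}

For a small quiver $\Gamma$, write $\Set^\Gamma$ for the topos of covariant functors from the free category on $\Gamma$ to $\Set$.

\begin{theorem}\label{ThmQuivers}
Let $\Gamma$ be a connected quiver.
\begin{enumerate}
\item If at least two arrows lie outside a spanning tree, then $\Set^\Gamma$ is universal.
\item Suppose that $\Gamma$ has an oriented cycle. Then $\Set^\Gamma$ is tame if every vertex has at most one outgoing arrow, and is universal otherwise.
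\end{enumerate}
\end{theorem}
\begin{proof}
(1) Inverting the tree gives a category equivalent to the free monoid on the remaining arrows. This monoid surjects onto $M_2$. Apply Fact \ref{FactStandard} and Theorem \ref{Main}.

(2) If every vertex has at most one outgoing arrow, then of two paths with the same source, one extends the other. Fact \ref{FactGD} and Proposition \ref{PropGD} give tameness.

Otherwise, by (1), we may assume that $\Gamma$ is an oriented cycle with trees attached. Some arrow in these trees points away from the cycle, for otherwise every vertex would have exactly one outgoing arrow. Inverting all the other arrows of $\Gamma$ gives a category equivalent to $\LL$. Theorem \ref{Main} applies again.
\end{proof}

\begin{example}
Three parallel arrows give a universal topos. The Zariski topos of the affine plane over a field is universal too. Indeed, take two rational points and the generic points of three irreducible curves through both. Sheaves on this subspace are the representations of a connected quiver with five vertices and six arrows.
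\end{example}

\begin{theorem}\label{ThmSlices}
For a small category $\C$, the following are equivalent.
\begin{enumerate}
\item Every slice of $\PSh(\C)$ has only a set of quotients.
\item No slice of $\PSh(\C)$ is universal.
\item The topos $\PSh(\C)$ satisfies the G\"odel--Dummett law.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition \ref{PropGD} gives (3)$\Rightarrow$(1), and Proposition \ref{PropMany} gives (1)$\Rightarrow$(2).

Suppose that (3) fails. By Fact \ref{FactGD}, there are arrows $u,v$ into an object $c$, neither of which factors through the other. The sieve they generate does not contain $\id_c$. Let $X$ consist of three copies of $\C(-,c)$ glued along this sieve, and let $x_1,x_2,x_3$ be the three copies of $\id_c$.

The slice $\PSh(\C)/X$ is the presheaf topos on the category of elements of $X$. Consider the full subcategory on $u,v,x_1,x_2,x_3$. Its arrows between distinct objects go from each of $u,v$ to each $x_i$, and there are no others. Identifying parallel arrows gives a full, bijective-on-objects functor onto a poset. This poset is free on a connected quiver with five vertices and six arrows. By Fact \ref{FactStandard}, Lemma \ref{LemHered} and Theorem \ref{ThmQuivers}(1), the slice is universal.
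\end{proof}

\begin{example}[Neither tame nor universal]\label{ExSeven}
Take the category with two identities $e,f$ and three parallel arrows $a,b,c$. Form the monoid $N=\{1,e,f,a,b,c,0\}$ by setting undefined composites equal to a zero element $0$ and adjoining a unit $1$.

In the idempotent completion of $N$, pass to the full subcategory on $e,f,0$, and then invert $a$. The result is equivalent to the idempotent completion of $M_2^0$, the monoid $M_2$ with a zero adjoined. So $[M_2^0,\Set]$ is a subquotient of $[N,\Set]$.

Let $\K$ be the category of finite-dimensional vector spaces over a field. The rigid diagram on $M_2$ extends to $M_2^0$ by the zero endomorphism, and it remains rigid. Thus $[\K,\Set]$ is a quotient of $[M_2^0,\Set]$. Since $\K$ is idempotent complete, this topos determines $\K$, and hence the cardinality of the field. By Lemma \ref{LemHered}, the action topos of the finite monoid $N$ has proper class many quotients.

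However, every non-initial $N$-set has a global element. Every subquotient inherits this property, whereas the two-valued topos $\PSh(\Z/2)$ does not have it. So $[N,\Set]$ is not universal.
\end{example}

\end{document}
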